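\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{MainThm}{Main Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Facts}[Thm]{Facts}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\poss}{poss}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\half}{half}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cA}{c^{\forall}}
\newcommand{\cE}{c^{\exists}}
\newcommand{\vA}{v^{\forall}}
\newcommand{\vE}{v^{\exists}}
\newcommand{\rs}{{\restriction}}

\begin{document}
\title[Ramsey classes and the four slalom numbers]
{Creature forcing and large continuum:\\ Ramsey classes and the four slalom numbers}
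\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair $f,g\in\omega^\omega$ has two slalom covering numbers
$\cE_{f,g}\le\cA_{f,g}$ and two dual numbers $\vA_{f,g}\le\vE_{f,g}$.
We construct a model with arbitrarily large continuum in which every
quadruple of cardinals of uncountable cofinality below the continuum that
satisfies these two inequalities is realized by some pair. For pairs with
$\cE=\cA$ and $\vA=\vE$ we determine exactly which values are possible.
The bigness of the creatures comes from the Ne\v{s}et\v{r}il--R\"odl theorem.
In a second model, $\cA$ is injective on a perfect set of pairs.
\end{abstract}
\maketitle

\section*{Introduction}

By a \emph{pair} we mean functions $f,g\in\omega^\omega$ with $0<g<f$ such that
$g$ and $f/g$ tend to infinity. An $(f,g)$-\emph{slalom} is an element $Y$ of
$\prod_n[f(n)]^{\le g(n)}$. For $r\in\prod f=\prod_n f(n)$ write $r\in^*Y$ if
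$r(n)\in Y(n)$ for all but finitely many $n$, and $r\in^\infty Y$ if this holds
for infinitely many $n$. A pair has four invariants:
\begin{itemize}
\item $\cA_{f,g}$ is the least size of a family of slaloms such that every
 $r\in\prod f$ satisfies $r\in^*Y$ for some $Y$ in the family;
\item $\vA_{f,g}$ is the least size of a set $X\subseteq\prod f$ such that no
 slalom $Y$ satisfies $r\in^*Y$ for all $r\in X$;
\item $\cE_{f,g}$ and $\vE_{f,g}$ are defined in the same way from $\in^\infty$.
\end{itemize}
All four lie between $\aleph_1$ and $2^{\aleph_0}$, and $\cE\le\cA$ and
$\vA\le\vE$. Requiring $r(n)\in Y(n)$ for all $n$ does not change $\cA$, since
we can close a family under finite modifications.

Goldstern and Shelah~\cite{GS} forced $\aleph_1$ many different values of $\cA$,
and Kellner~\cite{K} forced continuum many. Kellner and Shelah~\cite{KS2},
building on~\cite{KS1}, proved the following from CH: given
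$\mu=\mu^{\aleph_0}$ and cardinals
$\kappa_\epsilon=\kappa_\epsilon^{\aleph_0}<\mu$ for $\epsilon<\mu$, an
$\omega^\omega$-bounding, cardinal preserving forcing makes $2^{\aleph_0}=\mu$
and adds pairs with $\cE=\cA=\kappa_\epsilon$.

The strongest later result known to us is due to Cardona, Klausner and
Mej\'{\i}a~\cite{CKM}; see also~\cite{KO,BM,KM}. Again assuming CH and
$\kappa_\epsilon^{\aleph_0}=\kappa_\epsilon$, they realize each
$\kappa_\epsilon$ as an invariant of each of the four kinds, and as a covering
and a uniformity number of Yorioka ideals. They use different parameters for
$\vA$, $\vE$ and $\cE$. They aimed at a single block of parameters for which
all these cardinals equal $\kappa_\epsilon$, but left this
open~\cite[footnote~7]{CKM}.

Here we prescribe all four invariants of the same pair. Say that $(f,g)$ has
\emph{type} $(\theta,\kappa)$ if
\[
 \vA_{f,g}=\vE_{f,g}=\theta\quad\text{and}\quad\cE_{f,g}=\cA_{f,g}=\kappa .
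\]
Call $(\theta,\kappa)$ \emph{$\mu$-admissible} if $\theta,\kappa\le\mu$ are
cardinals of uncountable cofinality and, if one of them is $\mu$, the other is
at most $\cf(\mu)$. In ZFC every type is $2^{\aleph_0}$-admissible
(Lemma~\ref{lem:zfc}). There is no other restriction:

\begin{MainThm}
Assume CH. Let $\mu=\mu^{\aleph_0}$ be infinite and let $(f^*,g^*)$ be a pair.
There is a proper, $\omega^\omega$-bounding, $\aleph_2$-cc forcing that forces
$2^{\aleph_0}=\mu$ and the following.
\begin{enumerate}
\item For all cardinals $\theta\le\theta'<\mu$ and $\kappa\le\kappa'<\mu$ of
 uncountable cofinality there is a pair with
 \[
  \vA_{f,g}=\theta,\qquad\vE_{f,g}=\theta',\qquad
  \cE_{f,g}=\kappa,\qquad\cA_{f,g}=\kappa'.
 \]
\item If $\mu$ is regular, or if GCH holds in the ground model, then
 $(\theta,\kappa)$ is the type of a pair if and only if it is $\mu$-admissible.
\item For every regular uncountable $\kappa\le\mu$, some subsequence of
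 $(f^*,g^*)$ has type $(\kappa,\kappa)$.
\end{enumerate}
\end{MainThm}

Part (1) contains the theorem of~\cite{KS2}, with the hypothesis
$\kappa^{\aleph_0}=\kappa$ replaced by the necessary condition
$\cf(\kappa)>\omega$. No inequality between $\theta$ and $\kappa$ is assumed.
If $\mu=\aleph_\mu$, we get continuum many values of each invariant. Part (3)
solves the problem from~\cite{CKM} for regular cardinals
(Corollary~\ref{cor:yorioka}). Regularity cannot be omitted from~(3)
(Lemma~\ref{lem:regular}).

One may also ask for a \emph{perfect set} of pairs with different invariants.
According to the introduction of~\cite{KS1}, such a result was announced for a
sequel to~\cite{GS} that was never published, and we know of no proof in the
literature. Theorem~\ref{thm:perfect} gives one for $\cA$ and $\vE$. We do not
know whether one can also have $\cE=\cA$ on the perfect set. Nor do we treat
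values of countable cofinality, which can only occur for pairs without a type.

Section~1 describes the forcing. Its shape, the norm and the halving argument
are taken from~\cite{KS2}; for creature forcing in general see~\cite{RS}. The
creatures are new. They are not products of decisive creatures, but finite
approximations to the type of an indiscernible family indexed by an ordered
structure. Section~2 supplies the finite combinatorics of slaloms and proves
the Main Theorem. Section~3 treats perfect sets. Apart from standard forcing
theory, the two theorems rely only on Facts~\ref{fact:NR} and~\ref{fact:scale}.

\section{The creature forcing construction}

\subsection{Tasks and patterns}

A \emph{structure} is a nonempty set with a linear order $<$ and an arbitrary
ternary relation $R$. Embeddings preserve $<$, $R$ and $\neg R$. We use the
theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NR} and Abramson and
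Harrington~\cite{AH}; see also~\cite{HN}.

\begin{Fact}\label{fact:NR}
For finite structures $A,B$ and $c\ge1$ there is a finite structure $C$ with the
following property. For every $c$-coloring of the embeddings $A\to C$ there is
an embedding $e:B\to C$ such that all $e\circ a$, for embeddings $a:A\to B$,
have the same color.
\end{Fact}

\begin{Def}
A \emph{task system} consists of a finite nonempty set $\Omega$ and, for each
finite structure $C$, a family of subsets of $\Omega^C$, called the \emph{tasks
on $C$}. We require that if $Z$ is a task on $A$ and $e:A\to C$ is an embedding,
then $e_*Z=\{\zeta\in\Omega^C:\zeta\circ e\in Z\}$ is a task on $C$. The system
is \emph{$N$-solvable} if any at most $N$ tasks on a structure of size at most
$N$ have a common element.

Fix an $N$-solvable system. A \emph{pattern} $T$ assigns to each structure $C$
of size at most $N$ a set $T(C)\subseteq\Omega^C$, such that
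$\zeta\circ e\in T(A)$ whenever $\zeta\in T(C)$ and $e:A\to C$ is an embedding.
We write $T'\subseteq T$ if $T'(C)\subseteq T(C)$ for all $C$. For
$1\le l\le N$, the pattern $T$ is \emph{$l$-rich} if, whenever $|C|\le l$, any
at most $l$ tasks on $C$ have a common element in $T(C)$.
\end{Def}

There are only finitely many patterns, as a pattern is determined by its values
on representatives of the isomorphism types. The full pattern
$C\mapsto\Omega^C$ is $N$-rich.

\begin{Lem}\label{lem:ramsey}
For all $l,c\ge1$ there is a number $\varrho(l,c)\ge l$, independent of the task
system, with the following property. If $T$ is $\varrho(l,c)$-rich, $|A|\le l$
and $F:T(A)\to c$, then there is an $l$-rich $T'\subseteq T$ such that $F$ is
constant on $T'(A)$.
\end{Lem}

\begin{proof}
Let $B$ be a finite structure into which all structures of size at most $l$
embed. For each isomorphism type $A$ of size at most $l$, take $C_A$ from
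Fact~\ref{fact:NR} for $A,B,c$. Let $\varrho(l,c)$ be the maximum of the numbers
$c\cdot l\cdot|C_A|^l$.

Given $T,A,F$, define for each $b<c$ the pattern
\[
 T_b(C)=\{\zeta\in T(C):F(\zeta\circ a)=b\text{ for all embeddings }a:A\to C\}.
\]
Then $F$ is constant on $T_b(A)$. Suppose that no $T_b$ is $l$-rich, as witnessed
by a structure $E_b$ and a family $\mathcal Z_b$ of tasks on $E_b$. Consider all
tasks $e_*Z$, where $b<c$, $Z\in\mathcal Z_b$ and $e:E_b\to C_A$ is an
embedding. There are at most $\varrho(l,c)$ of them, so they have a common element
$\zeta\in T(C_A)$. Color each $a:A\to C_A$ by $F(\zeta\circ a)$. There is a copy
of $B$ that is homogeneous in some color $b$. Let $e$ embed $E_b$ into this
copy. Then $\zeta\circ e$ belongs to $T_b(E_b)$ and to all members of
$\mathcal Z_b$, a contradiction.
\end{proof}

\subsection{The forcing}

For the rest of this section, fix an infinite structure $I$ and, for each
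$N\ge1$, an $N$-solvable task system. Finite subsets of $I$ are viewed as
substructures. Define by recursion on $n$:
\begin{gather*}
 M_n=\prod_{m<n}|\Omega_m|^{2^{H_m}},\qquad H_n=2^{nM_n},\qquad
 c_n=(M_n+1)^{(n+1)M_n},\\
 l_{n,0}=2^{H_n},\qquad l_{n,a+1}=\varrho(l_{n,a},c_n),\qquad N_n=l_{n,H_n}.
\end{gather*}
At level $n$ we use the $N_n$-solvable system, whose underlying set we call
$\Omega_n$. Note that $N_n\ge l_{n,0}\ge\max(n,M_n)$. For an $l_{n,0}$-rich
pattern $T$, let $\depth(T)$ be the largest $a\le H_n$ such that $T$ is
$l_{n,a}$-rich.

\begin{Def}
An \emph{$n$-creature} is a triple $\cc=(u,T,d)$, where $u\subseteq I$ is finite
and nonempty, $T$ is an $l_{n,0}$-rich pattern of level $n$, $d\ge0$ is a real
number, and
\[
 \|\cc\|:=\depth(T)-\log_2|u|-d\ \ge\ 1 .
\]
Its norm is $\nor(\cc)=\frac1{M_n}\log_2\|\cc\|$.
\end{Def}

In particular $|u|\le2^{H_n}$, so $T(u)\neq\emptyset$. The full pattern with
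$|u|=1$ and $d=0$ gives a creature of norm~$n$.

\begin{Facts}\label{facts:creature}
Let $\cc=(u,T,d)$ have norm at least $1$, so that $\|\cc\|\ge2$. Each of the
following operations gives a creature $\cc'$ with $\|\cc'\|\ge\|\cc\|/2$, and so
lowers the norm by at most $1/M_n$.
\begin{enumerate}
\item Replacing $u$ by a superset of size at most $2|u|$.
\item \emph{Thinning}: replacing $T$ by some $T'\subseteq T$ of depth at least
 $\depth(T)-1$. By Lemma~\ref{lem:ramsey}, any $c_n$-coloring of $T(u)$ can be
 made constant by thinning. We call this \emph{bigness}.
\item \emph{Halving}: passing to $\half(\cc)=(u,T,d+\|\cc\|/2)$.
\item \emph{Unhalving}: passing to $(u',T',d)$, where $(u',T',d')$ is any
 $n$-creature with $d'\ge d+\|\cc\|/2$.
\end{enumerate}
\end{Facts}

\begin{Def}
A condition $p\in Q$ consists of a height $h^p\in\omega$, $n$-creatures
$p(n)=(u^p_n,T^p_n,d^p_n)$ for $n\ge h^p$, and a trunk $\sigma^p$. We require
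$u^p_n\subseteq u^p_{n+1}$ and $\lim_n\nor(p(n))=\infty$, and put
$\dom(p)=\bigcup_nu^p_n$. The trunk assigns a value $\sigma^p(n,i)\in\Omega_n$
to each $(n,i)\in\omega\times\dom(p)$ such that $n<h^p$ or $i\notin u^p_n$.

We let $q\le p$ ($q$ is stronger) if
\begin{itemize}
\item $h^q\ge h^p$ and $\sigma^q\supseteq\sigma^p$;
\item $\sigma^q(n,\cdot)\rs u^p_n\in T^p_n(u^p_n)$ for $h^p\le n<h^q$;
\item $u^q_n\cap\dom(p)=u^p_n$, $T^q_n\subseteq T^p_n$ and $d^q_n\ge d^p_n$ for
 $n\ge h^q$.
\end{itemize}
We write $q\le_np$ if moreover $h^q=h^p$ and $q(m)=p(m)$ for $h^p\le m<n$.
\end{Def}

The order is transitive because patterns are closed under restriction. For
$n\ge h^p$ let
\[
 \poss(p,n)=\prod_{h^p\le m<n}T^p_m(u^p_m).
\]
This set has at most $M_n$ elements. For $\eta\in\poss(p,n)$, let $p\wedge\eta$
be the condition obtained from $p$ by raising the height to $n$ and adding
$\eta$ to the trunk. We write $\eta\rs m$ for the part of $\eta$ below
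level~$m$.

\begin{Facts}\label{facts:forcing}
\begin{enumerate}
\item If $q\le p$ and $h^q\ge n\ge h^p$, then $q\le p\wedge\eta$ for the unique
 $\eta\in\poss(p,n)$ that agrees with $\sigma^q$. So the conditions
 $p\wedge\eta$ form a maximal antichain below $p$. By raising the height we can
 make all norms at least $1$.
\item (Gluing.) If $\eta\in\poss(p,n)$ and $s\le p\wedge\eta$ has height $n$,
 then there is $q\le_np$ with $q\wedge\eta=s$. Use the creatures of $p$ below
 $n$, those of $s$ from $n$ on, and the appropriate restriction of~$\sigma^s$.
\item (Fusion.) Let $n_0<n_1<\cdots$ and $p_{k+1}\le_{n_k}p_k$. Take the
 eventual value of $p_k(m)$ for each $m$, and the union of the trunks. If the
 norms of these creatures tend to infinity, the result is a condition $q$ with
 $q\le_{n_k}p_k$ for all $k$.
\item For $i\in I$, the conditions with $i\in\dom(p)$ are dense. Indeed, if
 $i\notin\dom(p)$ and all norms are at least $1$, we can add $i$ to every
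 $u^p_n$ and give it any trunk.
\end{enumerate}
\end{Facts}

So the union of the trunks in the generic filter is a function $\nu$ on
$\omega\times I$. We put $\nu_i=\nu(\cdot,i)\in\prod_n\Omega_n$. A condition $p$
forces $\nu(n,\cdot)\rs u^p_n\in T^p_n(u^p_n)$ for all $n\ge h^p$.

\subsection{Properness and rapid reading}

The arguments of this subsection are adapted from~\cite[Section~1.2]{KS2}.

Suppose that $n_0\ge h^p$ and $\nor(p(m))\ge1$ for $m\ge n_0$. A \emph{thinning
of $p$ above $n_0$} is a condition obtained by thinning each $p(m)$, $m\ge n_0$,
at most once. There are finitely many choices at each level. So by K\"onig's
lemma every sequence $(q_n)$ of such thinnings has an \emph{accumulation
point}: a thinning $q$ that, for each $m$, agrees below level $m$ with
infinitely many $q_n$.

\begin{Lem}\label{lem:finite}
Let $p,n_0$ be as above, let $n>n_0$, and let $\chi_m:\poss(p,n)\to M_m+1$ for
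$n_0\le m<n$. By thinning the levels in $[n_0,n)$ we can get a $q$ such that,
for $\eta\in\poss(q,n)$, each $\chi_m(\eta)$ depends only on $\eta\rs m$.
\end{Lem}

\begin{proof}
Treat $m=n-1,\dots,n_0$ in turn. When we reach $m$, the tuple
$(\chi_{n_0}(\eta),\dots,\chi_m(\eta))$ depends only on $\eta\rs(m+1)$. Thus each
$\zeta\in T^p_m(u^p_m)$ determines a function from $\poss(p,m)$ to such tuples.
There are at most $c_n$ such functions, so by bigness we can make the function
independent of $\zeta$.
\end{proof}

Let $\tau$ be a name for an element of $V$. A condition $p$ \emph{essentially
decides} $\tau$ if, for some $n$, every $p\wedge\eta$ with $\eta\in\poss(p,n)$
decides $\tau$. This property passes to stronger conditions. It holds for $p$ as
soon as it holds for all $p\wedge\eta$, $\eta\in\poss(p,n)$, for some $n$.

\begin{Lem}\label{lem:pure}
Let $a\ge1$, $n_0\ge h^p$ and $\nor(p(m))\ge a+2$ for $m\ge n_0$. Then some
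$q\le_{n_0}p$ essentially decides $\tau$ and has $\nor(q(m))\ge a$ for
$m\ge n_0$.
\end{Lem}

\begin{proof}
\textbf{(a) Halving.} Put $p_0=p$. Suppose we have $p_k$ and $n_k$ with
$\nor(p_k(m))\ge a+k+2$ for $m\ge n_k$. Let $M=M_{n_k}$ and list
$\poss(p_k,n_k)$ as $\eta^1,\dots,\eta^l$, so $l\le M$. Starting from $p^0=p_k$,
we choose $p^i\le_{n_k}p^{i-1}$ such that
\begin{equation}\label{eq:norm}
 \text{all norms from level $n_k$ on are at least } a+k+2-i/M .
\end{equation}
If some $s\le p^{i-1}\wedge\eta^i$ of height $n_k$ satisfies~\eqref{eq:norm} and
essentially decides $\tau$, obtain $p^i$ by gluing in $s$. Otherwise halve all
creatures of $p^{i-1}$ from level $n_k$ on. Put $p_{k+1}=p^l$, and choose
$n_{k+1}>n_k$ large enough to continue. The fusion $p^*$ of the $p_k$ has norms
at least $a+k+1$ on $[n_k,n_{k+1})$, so it is a condition.

Call $\eta\in\poss(p^*,n)$ \emph{good} if $p^*\wedge\eta$ essentially decides
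$\tau$. Extensions of good sequences are good. We claim:
\begin{equation}\label{eq:good}
 \text{If $\eta\in\poss(p^*,n_k)$ and some $s\le p^*\wedge\eta$ of height $n_k$
 decides $\tau$, then $\eta$ is good.}
\end{equation}
Say $\eta=\eta^i$ at stage $k$. If we glued at that step, we are done. Suppose
we halved. Choose $n'\ge n_k$ such that $\nor(s(m))\ge a+k+2$ for $m\ge n'$. For
$n_k\le m<n'$, unhalve $s(m)$ by resetting its last component to that of
$p^{i-1}(m)$. The resulting $s'\le p^{i-1}\wedge\eta$ satisfies~\eqref{eq:norm},
by Facts~\ref{facts:creature}(4). Also $s'\wedge\eta'=s\wedge\eta'$ for all
$\eta'\in\poss(s',n')=\poss(s,n')$, so $s'$ essentially decides $\tau$. Hence we
would have glued, a contradiction.

\textbf{(b) Bigness.} For each $n>n_0$, use Lemma~\ref{lem:finite} to thin $p^*$
on $[n_0,n)$ to a $q_n$ such that goodness of $\eta\in\poss(q_n,n)$ depends only
on $\eta\rs n_0$. If, for some $n$, all these $\eta$ are good, then $q_n$ is as
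required.

Otherwise there is $\eta_0\in\poss(p^*,n_0)$ that, for infinitely many $n$, has
no good extension in $\poss(q_n,n)$. Let $q$ be an accumulation point of these
$q_n$. An extension of $\eta_0$ in any $\poss(q,m)$ extends further into one of
these sets $\poss(q_n,n)$, so it is not good. Now take $s\le q\wedge\eta_0$
deciding $\tau$. We may assume that its height is some $n_k$. Then
$s\le q\wedge\eta\le p^*\wedge\eta$ for some $\eta\in\poss(q,n_k)$ extending
$\eta_0$. This contradicts~\eqref{eq:good}.
\end{proof}

Let $z$ be a name for an element of $\prod_n\Omega_n$. We say that $p$
\emph{reads $z$ rapidly} if $p\wedge\eta$ decides $z(n)$ for all $n\ge h^p$ and
$\eta\in\poss(p,n+1)$.

\begin{Cor}\label{cor:proper}
$Q$ is proper and $\omega^\omega$-bounding. For each such name $z$, the
conditions that read $z$ rapidly are dense.
\end{Cor}

\begin{proof}
Let $p_0$ and names $\tau_k$ for elements of $V$ be given. Choose increasing
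$n_k$ such that $p_k$ has norms at least $k+3$ from $n_k$ on, and
$p_{k+1}\le_{n_k}p_k$ that essentially decides $\tau_k$ and has norms at least
$k+1$ from $n_k$ on. The fusion leaves finitely many possible values for each
$\tau_k$. So $Q$ is $\omega^\omega$-bounding. For properness, let the $\tau_k$
list the names for ordinals in a countable elementary submodel containing $Q$
and $p_0$, and choose each $p_k$ in that model. The possible values then lie in
the model, so the fusion is generic over it.

For the last claim, we may thus assume that $p$ essentially decides every
$z(m)$, and that all its norms are at least $1$. Let $n>h^p$. For
$h^p\le m<n-1$ and $\eta\in\poss(p,n)$, let $\chi_{m+1}(\eta)$ be the value of
$z(m)$ decided by $p\wedge\eta$, or a fixed element of $\Omega_m$ if there is
none. As $|\Omega_m|\le M_{m+1}$, Lemma~\ref{lem:finite} applies and gives a
thinning $q_n$. Let $q$ be an accumulation point of the $q_n$.

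Given $m\ge h^p$, take $n'>m+1$ such that all $p\wedge\eta$ with
$\eta\in\poss(p,n')$ decide $z(m)$. Take $n\ge n'$ such that $q_n$ agrees with
$q$ below $n'$. Then on $\poss(q,n')$ the decided value depends only on
$\eta\rs(m+1)$, as required.
\end{proof}

\begin{Lem}\label{lem:fulfil}
Suppose that all norms of $p$ are at least $1$. For $n\ge h^p$ let
$\mathcal Z_n$ be a family of at most $M_n$ tasks on $u^p_n$. Then some
$q\le p$ forces that $\nu(n,\cdot)\rs u^p_n$ belongs to all members of
$\mathcal Z_n$, for all $n\ge h^p$.
\end{Lem}

\begin{proof}
Color $\zeta\in T^p_n(u^p_n)$ according to whether it belongs to all members of
$\mathcal Z_n$, and thin $p(n)$ to make the color constant. The new pattern is
still $l_{n,0}$-rich, so the constant answer is ``yes''.
\end{proof}

\subsection{$\aleph_2$-cc}

\begin{Lem}\label{lem:cc}
Under CH, $Q$ is $\aleph_2$-cc.
\end{Lem}

\begin{proof}
Take $\aleph_2$ conditions, without loss of generality with all norms at least
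$1$. By CH we may assume that their domains form a $\Delta$-system with root
$\Delta$. We may also assume that they have the same height, the same sequence
$(T_n,d_n,|u_n|,u_n\cap\Delta)_n$ and the same trunk on $\omega\times\Delta$.
For two of them, $p$ and $q$, the triples $(u^p_n\cup u^q_n,T_n,d_n)$ are
creatures by Facts~\ref{facts:creature}(1). With the trunk
$\sigma^p\cup\sigma^q$ they form a common extension.
\end{proof}

\section{Continuum many invariants}

\subsection{Capturing and evading}

In the next lemma each of $m$ players picks a point and a small set. The set has
to capture something that depends on other players, and the point has to evade
something that depends on other players. The dependencies may contain cycles.

\begin{Lem}\label{lem:game}
For each $m\ge1$ there are integers $g\ge m$ and $f>mg$ with the following
property. Let $\Gamma=f\times[f]^{\le g}$, let $|C|\le m$, and let $E$ be any
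binary relation on $C$. For $j\in C$ suppose that
\begin{itemize}
\item $\varphi_j:\Gamma^C\to[f]^{\le m}$ depends only on the coordinates
 $i\ne j$ with $iEj$;
\item $\psi_j:\Gamma^C\to[f]^{\le mg}$ depends only on the coordinates $i\ne j$
 with $\neg\, jEi$.
\end{itemize}
Then some $\gamma=(x_j,S_j)_{j\in C}\in\Gamma^C$ satisfies
$\varphi_j(\gamma)\subseteq S_j$ and $x_j\notin\psi_j(\gamma)$ for all $j$.
\end{Lem}

\begin{proof}
Adding dummy players, assume $C=\{1,\dots,m\}$. Put $h=4m^3$ and $\delta=m/h$.
For $k=1,\dots,m$ define
\[
 B_k=\prod_{1\le i<k}2^{hr_i},\qquad L_k=h^3B_k,\qquad r_k=mL_k^mB_k .
\]
Let $g=r_1\cdots r_m$ and $f=hg$. For each $k$, partition $f$ into $hr_k$ blocks
of size $g/r_k$, the \emph{$k$-blocks}. Let $\mathcal S_k\subseteq[f]^{\le g}$
consist of the unions of at most $r_k$ many $k$-blocks. Then
$\prod_{i<k}|\mathcal S_i|\le B_k$.

\textbf{The points.} Independently for each $j$ we choose random lists. The list
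$X^{m+1}_j$ contains each element of $f$ once. For $k=m,\dots,1$, the list
$X^k_j$ consists of $L_k$ independent, uniformly chosen entries of $X^{k+1}_j$.
Finally $x_j$ is a uniformly chosen entry of $X^1_j$.

\textbf{The sets.} Define $S_m,\dots,S_1$ in this order. Consider all
$\gamma'=(x'_i,S'_i)_i$ such that each $x'_i$ occurs in $X^k_i$,
$S'_i\in\mathcal S_i$ for $i<k$, and $S'_i=S_i$ for $i>k$. The union of the sets
$\varphi_k(\gamma')$ has at most $mL_k^mB_k=r_k$ elements. Let
$S_k\in\mathcal S_k$ be the union of the $k$-blocks that meet it. The final
$\gamma$ is one of these $\gamma'$, so $\varphi_k(\gamma)\subseteq S_k$ always
holds.

\textbf{Evasion.} Fix $j$, and condition on the lists and points of all other
players. For $1\le k\le m+1$ let $\Psi_k$ be the family of all sets
$\psi_j(\gamma')$, where $x'_i=x_i$ for $i\ne j$, $S'_i\in\mathcal S_i$ for
$i<k$, and $S'_i=S_i$ for $i\ge k$. Then $\Psi_1=\{\psi_j(\gamma)\}$, and for
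$k\le m$ we have $\Psi_k\subseteq\Psi_{k+1}$ and $|\Psi_k|\le B_k$.

For $k\le m$, the family $\Psi_k$ is determined by the lists $X^i_j$ with $i>k$.
Indeed, these lists determine $S_{k+1},\dots,S_m$. They also determine $S_k$,
unless $j\ne k$ and $jEk$. In that case $\psi_j$ does not depend on
coordinate~$k$.

Let $D_k$ be the maximum, over $Z\in\Psi_k$, of the proportion of entries of
$X^k_j$ that lie in $Z$. Then $D_{m+1}\le mg/f=\delta$. Given the lists $X^i_j$
with $i>k$, Chebyshev's inequality shows that $D_k>D_{k+1}+\delta$ has
probability at most $B_k/(L_k\delta^2)\le\delta$. So
$\mathbb E D_k\le\mathbb E D_{k+1}+2\delta$, and
\[
 \Pr\bigl(x_j\in\psi_j(\gamma)\bigr)=\mathbb E D_1\le(2m+1)\delta .
\]
As $m(2m+1)\delta\le3/4$, with positive probability no player fails.
\end{proof}

\subsection{The task systems}

For a structure $C$ and $\epsilon,j\in C$ we define the following subsets of
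$C$:
\begin{gather*}
 D^+_0(\epsilon,j)=\{i\ne j:R(\epsilon,i,j)\},\qquad
 D^-_0(\epsilon,j)=\{i\ne j:\neg R(\epsilon,j,i)\},\\
 D^+_1(\epsilon,j)=D^-_1(\epsilon,j)=
 \begin{cases}\{i:i<j\text{ or }i\ge\epsilon\}&\text{if }j<\epsilon,\\
 \emptyset&\text{otherwise.}\end{cases}
\end{gather*}
Index $0$ will be used for parts (1) and (2) of the Main Theorem, and index $1$
for part (3).

Fix $N\ge1$. A \emph{scale} is an element $s=(k,t)$ of $N\times2$. By recursion
along the lexicographic order we define
\[
 m_s=N\prod_{s'<s}|\Gamma_{s'}|^N,\qquad \Gamma_s=f_s\times[f_s]^{\le g_s},
\]
where $g_s\ge m_s$ and $f_s>m_sg_s$ are chosen as follows. For $t=0$ they come
from Lemma~\ref{lem:game} with $m=m_s$. For $t=1$ we take
$(f_s,g_s)=(f^*(a),g^*(a))$ for a sufficiently large $a$.

Let $\Omega=N\times\prod_s\Gamma_s$. For $\zeta\in\Omega^C$ write
$\zeta(i)=(k_i,(x_{i,s},S_{i,s})_s)$. The number $k_\epsilon$ selects the scales
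that belong to $\epsilon$; choosing the parameters generically in this way is
an idea from~\cite{KS2}. The tasks on $C$ are the sets
\begin{align*}
 &\{\zeta:\varphi(k_\epsilon,\zeta\rs D^+_t(\epsilon,j))\in S_{j,(k_\epsilon,t)}\}
 &&\text{(capturing tasks)},\\
 &\{\zeta:x_{j,(k_\epsilon,t)}\notin\psi(k_\epsilon,\zeta\rs D^-_t(\epsilon,j))\}
 &&\text{(evading tasks)}.
\end{align*}
Here $\epsilon,j\in C$ and $t\in2$, and $\varphi,\psi$ are arbitrary functions
with $\varphi(k,\cdot)\in f_{(k,t)}$ and
$\psi(k,\cdot)\in[f_{(k,t)}]^{\le g_{(k,t)}}$. An embedding $e$ maps
$D^\pm_t(\epsilon,j)$ into $D^\pm_t(e(\epsilon),e(j))$, so this is a task system.

\begin{Lem}
This task system is $N$-solvable.
\end{Lem}

\begin{proof}
Let at most $N$ tasks on $C$ be given, where $|C|\le N$. First choose pairwise
different numbers $k_i<N$ for $i\in C$. Then choose
$\gamma_s=(x_{i,s},S_{i,s})_{i\in C}$ by downward recursion on $s=(k,t)$. If $k$
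is none of the $k_i$, the choice is arbitrary.

Otherwise $k=k_\epsilon$ for exactly one $\epsilon$. For $j\in C$ and
$\gamma\in\Gamma_s^C$, consider all $\zeta$ that agree with the choices made so
far, equal $\gamma$ at scale $s$, and are arbitrary at the lower scales. Let
$\varphi_j(\gamma)$ be the set of values taken on these $\zeta$ by the functions
$\varphi$ of the given capturing tasks with data $(\epsilon,j,t)$. Likewise, let
$\psi_j(\gamma)$ be the union of the values of the functions $\psi$ of the given
evading tasks with these data. Then $|\varphi_j(\gamma)|\le m_s$ and
$|\psi_j(\gamma)|\le m_sg_s$. Moreover $\varphi_j$ depends only on the
coordinates in $D^+_t(\epsilon,j)$, and $\psi_j$ only on those in
$D^-_t(\epsilon,j)$.

We choose $\gamma_s$ so that $\varphi_j(\gamma_s)\subseteq S_{j,s}$ and
$x_{j,s}\notin\psi_j(\gamma_s)$ for all $j$. For $t=0$ use Lemma~\ref{lem:game}
with $E=R(\epsilon,\cdot,\cdot)$. For $t=1$ treat first the $j\ge\epsilon$, and
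then the $j<\epsilon$ in increasing order. When we reach $j$, the values of
$\varphi_j$ and $\psi_j$ are already known, and we use $g_s\ge m_s$ and
$f_s>m_sg_s$. All given tasks for $\epsilon$ and $t$ are now fulfilled, whatever
is chosen at the lower scales.
\end{proof}

From now on $Q$ is the forcing built from these systems. The structure $I$ is
the ordinal $\mu+1$, with a relation $R$ to be chosen below.

Fix $\epsilon\in I$ and $t\in2$, and work in the extension. Let $s(n)=(k,t)$,
where $k$ is the first component of $\nu_\epsilon(n)$. Let $f_{\epsilon,t}(n)$
and $g_{\epsilon,t}(n)$ be the numbers $f_{s(n)}$ and $g_{s(n)}$ of the system
at level $n$. As $m_{s(n)}\ge N_n\ge n$, this defines a pair. The function
$g_{\epsilon,t}$ is strictly increasing, because
$N_{n+1}\ge M_{n+1}\ge|\Omega_n|$.

For $z\in\prod_n\Omega_n$ let $(x_z(n),S_z(n))$ be the component of $z(n)$ at
scale $s(n)$. Every element of $\prod f_{\epsilon,t}$ has the form $x_z$, and
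every $(f_{\epsilon,t},g_{\epsilon,t})$-slalom has the form $S_z$.

\begin{Lem}\label{lem:generic}
Suppose that $p$ reads $z$ rapidly, and let $j\in I$.
\begin{enumerate}
\item If $\dom(p)\subseteq D^+_t(\epsilon,j)$, then $p$ forces
 $x_z\in^*S_{\nu_j}$.
\item If $\dom(p)\subseteq D^-_t(\epsilon,j)$, then $p$ forces that
 $x_{\nu_j}\in^\infty S_z$ fails.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $q\le p$. We may assume that $\epsilon,j\in u^q_n$ and $\nor(q(n))\ge1$ for
all $n\ge h^q$. Fix such an $n$ and $\eta\in\poss(p,n)$. For
$\zeta\in\Omega_n^{u^q_n}$ let $z_\eta(\zeta)$ be the value of $z(n)$ decided by
$p\wedge(\eta^\frown(\zeta\rs u^p_n))$. If
$\zeta\rs u^p_n\notin T^p_n(u^p_n)$, use a fixed default value.

The function $z_\eta$ depends only on $\zeta\rs u^p_n$. So in case (1) the
requirement ``the point of $z_\eta(\zeta)$ at scale $(k_\epsilon,t)$ lies in
$S_{j,(k_\epsilon,t)}$'' is a capturing task on $u^q_n$. In case (2) the
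requirement ``$x_{j,(k_\epsilon,t)}$ is not in the set of $z_\eta(\zeta)$ at
scale $(k_\epsilon,t)$'' is an evading task. There are at most $M_n$ choices of
$\eta$. By Lemma~\ref{lem:fulfil}, an extension of $q$ forces all these
requirements for all $n\ge h^q$, and hence forces the conclusion.
\end{proof}

\begin{Cor}\label{cor:type}
Assume CH, and let $\theta,\kappa$ be uncountable cardinals. Suppose that in $V$:
\begin{enumerate}
\item[(a)] every subset of $I$ of size ${<}\theta$ is contained in some
 $D^+_t(\epsilon,j)$;
\item[(b)] there are at most $\kappa$ sets $D^+_t(\epsilon,j)$ such that every
 countable subset of $I$ is contained in one of them;
\item[(c)] every subset of $I$ of size ${<}\kappa$ is contained in some
 $D^-_t(\epsilon,j)$;
\item[(d)] there are at most $\theta$ sets $D^-_t(\epsilon,j)$ such that every
 countable subset of $I$ is contained in one of them.
\end{enumerate}
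Then $Q$ forces that $(f_{\epsilon,t},g_{\epsilon,t})$ has type
$(\theta,\kappa)$.
\end{Cor}

\begin{proof}
In the extension, pick for each $z$ a name and a condition in the generic filter
that reads it rapidly. Let $w_z\in V$ be the countable domain of that condition.
By Lemma~\ref{lem:generic}, (b) gives $\cA\le\kappa$ and (d) gives
$\vE\le\theta$.

The union of $\lambda\ge\aleph_0$ many sets $w_z$ is covered by a ground model
set of size $\lambda$. This follows from properness if $\lambda=\aleph_0$, and
from the $\aleph_2$-cc otherwise. So (a) gives $\vA\ge\theta$ and (c) gives
$\cE\ge\kappa$.
\end{proof}

\subsection{The index structure}

Let ${\sqsubset}\subseteq X\times Y$. An element $y$ \emph{bounds} a subset of
$X$ if $x\sqsubset y$ for all its members $x$. An element $x$ \emph{escapes} a
subset of $Y$ if $x\sqsubset y$ for none of its members $y$. We call
$(X,Y,\sqsubset)$ a \emph{$(\theta,\kappa)$-relation} if:
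\begin{enumerate}
\item[(a$'$)] every subset of $X$ of size ${<}\theta$ has a bound;
\item[(b$'$)] some $Y_0\subseteq Y$ of size at most $\kappa$ contains a bound for
 each countable subset of $X$;
\item[(c$'$)] every subset of $Y$ of size ${<}\kappa$ is escaped by some $x$;
\item[(d$'$)] some $X_0\subseteq X$ of size at most $\theta$ contains an escaping
 element for each countable subset of $Y$.
\end{enumerate}
To avoid assumptions on cardinal arithmetic we use Shelah's
scales~\cite[II, Theorem~1.5]{Sh}.

\begin{Fact}\label{fact:scale}
For singular $\kappa$ there is an increasing sequence
$(\kappa_\xi)_{\xi<\cf(\kappa)}$ of regular cardinals with supremum $\kappa$ such
that $\prod_\xi\kappa_\xi$ has a cofinal family $(b_\beta)_{\beta<\kappa^+}$
with respect to domination modulo bounded subsets of $\cf(\kappa)$.
\end{Fact}

\begin{Lem}\label{lem:relation}
Let $(\theta,\kappa)$ be $\mu$-admissible. Suppose that $\theta,\kappa<\mu$, or
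that $\mu$ is regular, or that GCH holds. Then there is a
$(\theta,\kappa)$-relation with $|X|,|Y|\le\mu$.
\end{Lem}

\begin{proof}
We first find a family $\mathcal A_\kappa$ of subsets of $\kappa$ such that each
subset of size ${<}\kappa$ is contained in a member, while no countably many
members cover $\kappa$. For regular $\kappa$ take the $\kappa$ many proper
initial segments. For singular $\kappa$, identify $\kappa$ with
$\{(\xi,\alpha):\xi<\cf(\kappa),\ \alpha<\kappa_\xi\}$ and take the at most
$\kappa^+$ sets
\[
 \{(\xi,\alpha):\xi<\xi_0\text{ or }\alpha<b_\beta(\xi)\}
 \qquad(\xi_0<\cf(\kappa),\ \beta<\kappa^+).
\]
A set of size ${<}\kappa$ is bounded in $\kappa_\xi$ for all large $\xi$, so it is
contained in one of these. As $\cf(\kappa)>\omega$, a union of countably many of
them is still bounded in $\kappa_\xi$ for all large $\xi$. Define
$\mathcal A_\theta$ in the same way.

Suppose that $\theta,\kappa<\mu$ or that $\mu$ is regular. Then both families
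have size at most $\mu$, and there is a regular $\lambda$ with
$\theta,\kappa\le\lambda\le\mu$. Let $X=X_0\sqcup X_1$ and $Y=Y_0\sqcup Y_1$.
The following table defines the four parts and says when $x\sqsubset y$.
\[
\begin{array}{c|cc}
 &(\beta,\xi')\in Y_0=\kappa\times\omega_1
 &(A,\xi')\in Y_1=\mathcal A_\theta\times\lambda\\ \hline
 (\alpha,\xi)\in X_0=\theta\times\omega_1&\xi<\xi'&\alpha\in A\\
 (B,\xi)\in X_1=\mathcal A_\kappa\times\lambda&\beta\notin B&\xi<\xi'
\end{array}
\]
To bound fewer than $\theta$ elements of $X$, take $(A,\xi')\in Y_1$ such that
$A$ contains all their $\alpha$'s and $\xi'$ exceeds all their $\xi$'s from
$X_1$. To bound countably many, take $(\beta,\xi')\in Y_0$ such that $\beta$ lies
outside all their $B$'s and $\xi'$ exceeds all their $\xi$'s from $X_0$. This
gives (a$'$) and (b$'$). Symmetrically, $X_1$ gives (c$'$) and $X_0$ gives
(d$'$).

In the remaining case GCH holds, $\mu$ is singular, and one of the two cardinals
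is $\mu$. Interchanging $X$ and $Y$ and negating the relation interchanges
$\theta$ and $\kappa$. So assume $\kappa=\mu$ and $\theta\le\cf(\mu)$. Let
$X=\theta\sqcup\mu$, let $Y$ consist of the sets $A\sqcup B$ with
$A\in\mathcal A_\theta$ and $B\in[\mu]^{<\theta}$, and let $\sqsubset$ be
membership. By GCH, $|Y|=\mu$. Clearly (a$'$) holds, and so does (b$'$) with
$Y_0=Y$. Fewer than $\mu$ sets $B$ do not cover $\mu$, which gives (c$'$).
Finally (d$'$) holds with $X_0=\theta$.
\end{proof}

\subsection{Proof of the main theorem}

We begin with the restrictions. They follow from the usual diagonal arguments.

\begin{Lem}\label{lem:zfc}
The type of a pair is $2^{\aleph_0}$-admissible.
\end{Lem}

\begin{proof}
Let the type be $(\theta,\kappa)$. If $\cf(\kappa)=\omega$, write a witness for
$\cA$ as $\bigcup_k\mathcal Y_k$ with $|\mathcal Y_k|<\cE$. Choose $r_k$ that
eventually avoids each member of $\mathcal Y_k$. A real that agrees with each
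$r_k$ infinitely often is not covered, a contradiction.

If $\cf(\theta)=\omega$, write a witness for $\vE$ as $\bigcup_kX_k$ with
$|X_k|<\vA$. Choose $Y_k$ with $r\in^*Y_k$ for all $r\in X_k$. A slalom that
agrees with each $Y_k$ infinitely often gives a contradiction.

If $\kappa=2^{\aleph_0}$, split the set of all slaloms into $\cf(2^{\aleph_0})$
families of size ${<}\kappa$. For each family pick a real that it does not
cover. These reals witness $\theta\le\cf(2^{\aleph_0})$. If
$\theta=2^{\aleph_0}$, split $\prod f$ in the same way and capture each piece by
one slalom. This gives $\kappa\le\cf(2^{\aleph_0})$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
\textbf{The relation $R$.} There are at most $\mu$ many $(\theta,\kappa)$ to
which Lemma~\ref{lem:relation} applies. Give each of them its own index
$\epsilon\in I$. For this $\epsilon$, take a $(\theta,\kappa)$-relation from the
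lemma and a map $i\mapsto(x(i),y(i))$ from $I$ onto $X\times Y$ whose fibers all
have size $\mu$. Let
\[
 R(\epsilon,i,j)\quad\text{iff}\quad x(i)\sqsubset y(j).
\]
For unused $\epsilon$, let $R(\epsilon,\cdot,\cdot)$ be empty.

If $j\notin w$, then $w\subseteq D^+_0(\epsilon,j)$ says that $y(j)$ bounds
$x[w]$, and $w\subseteq D^-_0(\epsilon,j)$ says that $x(j)$ escapes $y[w]$. So
(a$'$)--(d$'$) imply (a)--(d) for $t=0$. To ensure $j\notin w$ in (a) and (c),
use that the fibers have size $\mu$. In (b) and (d), use $\aleph_1$ many indices
$j$ for each element of $Y_0$ or $X_0$. By Corollary~\ref{cor:type},
$(f_{\epsilon,0},g_{\epsilon,0})$ is forced to have type $(\theta,\kappa)$.

\textbf{The continuum.} By Corollary~\ref{cor:proper} and Lemma~\ref{lem:cc},
$Q$ has the stated properties, and so preserves cofinalities. There are at most
$\mu^{\aleph_0}=\mu$ conditions, each with at most $2^{\aleph_0}$ rapid
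readings. A reading determines $z$ up to finitely many values. Hence
$2^{\aleph_0}\le\mu$ is forced.

For $i<j<\mu$ we have $i\in D^-_1(\mu,j)$. So
$x_{j,(k_\mu,1)}\ne x_{i,(k_\mu,1)}$ is a task on every finite subset of $I$
containing $i,j,\mu$. By Lemma~\ref{lem:fulfil} and density, $\nu_i\ne\nu_j$.
Hence $2^{\aleph_0}=\mu$.

\textbf{Parts (1) and (2).} Part (2) now follows from Lemma~\ref{lem:zfc}. For
(1), take pairs of types $(\theta,\kappa)$ and $(\theta',\kappa')$, and put one
on the even and the other on the odd numbers. For the combined pair, $\in^*$
holds iff it holds on both halves, and $\in^\infty$ holds iff it holds on at
least one half. Therefore $\vA$ and $\cE$ are the minima of their values on the
halves. Likewise $\vE$ and $\cA$ are the maxima; for the upper bounds take the
product of two witnesses.

\textbf{Part (3).} Take $\epsilon=\kappa$ and $t=1$. For $j<\kappa$ we have
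$D^\pm_1(\kappa,j)=I\setminus[j,\kappa)$. As $\kappa$ is regular, every set of
size ${<}\kappa$ is contained in one of these $\kappa$ sets. By
Corollary~\ref{cor:type}, $(f_{\kappa,1},g_{\kappa,1})$ has type
$(\kappa,\kappa)$. Its terms have the form $(f^*(a_n),g^*(a_n))$, and the $a_n$
are distinct because $g_{\kappa,1}$ is strictly increasing. Putting them in
increasing order does not change the invariants.
\end{proof}

\subsection{Yorioka ideals}

Cardona, Klausner and Mej\'{\i}a~\cite[Definition~2.11]{CKM} call a tuple
$(d,h,g,b,f,a)$ of increasing functions a \emph{block} if the following holds,
where $(I_n)$ and $(J_n)$ are the interval partitions of $\omega$ with
$|I_n|=d(n)$ and $|J_n|=g(n)$:
\begin{itemize}
\item $d\le h$ and $gh<b\le a$;
\item $k^n\le\max J_n$ and $f(k^n)\le\lfloor\log_2a(n)\rfloor$ for $k\in I_n$;
\item $f(k)\ge\sum_{j\le n}h(j)\lceil\log_2b(j)\rceil$ for $k\in J_n$.
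\end{itemize}
They show~\cite[Lemma~2.12]{CKM} that the Yorioka ideal $\mathcal I_f$ then
satisfies
\begin{equation}\label{eq:block}
 \vA_{a,d}\le\vA_{b,h}\le\cov(\mathcal I_f)\le\cE_{a,d},\qquad
 \vE_{a,d}\le\non(\mathcal I_f)\le\cA_{b,h}\le\cA_{a,d}.
\end{equation}

\begin{Cor}\label{cor:yorioka}
For a suitable $(f^*,g^*)$, the model of the Main Theorem has, for each regular
uncountable $\kappa\le\mu$, a block for which all eight cardinals
in~\eqref{eq:block} equal $\kappa$.
\end{Cor}

\begin{proof}
Given a strictly increasing $d\ge1$, put $h=d$,
$g(n)=(1+\sum_{j\le n}d(j))^{n+1}$, $b=gh+1$, and
$f(k)=k+\sum_{j\le n}h(j)\lceil\log_2b(j)\rceil$ for $k\in J_n$. Every increasing
$a$ with $a(n)\ge2^{f(\max J_n)}$ completes this to a block. This lower bound
depends only on $d\rs(n+1)$, and only finitely many strictly increasing
sequences end in a given number. So there is a strictly increasing $F$ with
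$F(l)>l^2$ such that $a=F\circ d$ works for every $d$. Apply part (3) with
$g^*(l)=l+1$ and $f^*=F\circ g^*$.
\end{proof}

By part (1), the type $(\kappa,\kappa)$ can occur for singular $\kappa$. The
next lemma shows that this is impossible if $f$ is much larger than $g$.

\begin{Lem}\label{lem:regular}
If $f\ge(g^3+1)^{g^2}$ and $\vA_{f,g}=\cA_{f,g}=\kappa$, then $\kappa$ is regular.
\end{Lem}

\begin{proof}
Put $b=g^3+1$. The nonempty subsets of $b(n)$ of size at most $g(n)^2$ can be
coded by elements of $f(n)$. We apply $(f,g)$-slaloms to such codes and take
unions of the coded sets. From $\cA_{f,g}=\kappa$ we get $(b,g^2)$-slaloms
$Z_\xi$, $\xi<\kappa$, such that each $(b,g)$-slalom is eventually contained in
one of them. From $\vA_{f,g}=\kappa$ we get, for each $\alpha<\kappa$, a
$(b,g^3)$-slalom that eventually contains each $Z_\xi$ with $\xi<\alpha$. Choose
$r_\alpha\in\prod b$ that avoids this slalom everywhere.

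Suppose that $A\subseteq\kappa$ is cofinal and $|A|<\kappa$. Then one
$(b,g)$-slalom captures all $r_\alpha$ with $\alpha\in A$. So for some $\xi$ we
have $r_\alpha\in^*Z_\xi$ for all $\alpha\in A$. This fails for $\alpha>\xi$.
\end{proof}

\section{A perfect set of invariants}

\begin{Thm}\label{thm:perfect}
Assume $V=L$. There are a continuous injection $y\mapsto(f_y,g_y)$ from
$2^\omega$ to pairs and a cardinal preserving generic extension $W$ with the
following property. In $W$ we have $\vE_{f_y,g_y}=\cA_{f_y,g_y}$ for every
$y\in2^\omega$, and different $y$ give different cardinals.
\end{Thm}

We force with a countable support product in the style of~\cite{GS}; related
norms appear in~\cite{KM}. Each coordinate adds a generic object on the whole
tree $2^{<\omega}$. The model $W$ is an intermediate model, which retains each
coordinate along at most one branch.

\subsection{The product}

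Order $2^{<\omega}$ by length and then lexicographically, and call this order
$\lhd$. Define by recursion
\[
 b_s=\prod_{t\lhd s}|\Gamma_t|,\quad c_s=(b_s+1)^{b_s},\quad
 g_s=c_s^{|s|+1},\quad f_s=g_s^2+1,\quad\Gamma_s=f_s\times[f_s]^{\le g_s}.
\]
Put $f_y(n)=f_{y\rs n}$ and $g_y(n)=g_{y\rs n}$. This is a continuous injection
into the pairs.

Call $A\subseteq\Gamma_s$ \emph{$l$-rich} if for all $K\in[f_s]^{\le l}$ and
$Z\in[f_s]^{\le lg_s}$ some $(x,S)\in A$ has $K\subseteq S$ and $x\notin Z$. Let
$\nor(A)$ be the largest $a\in\omega$ such that $A$ is $c_s^a$-rich, or $0$ if
there is none. Then $\nor(\Gamma_s)>|s|$. If an $lc_s$-rich set is split into
$c_s$ parts, one part is $l$-rich; otherwise take the unions of the
counterexamples. So any $c_s$-coloring can be made constant at the cost of at
most $1$ in norm.

Fix $\mu=\aleph_\mu$ of uncountable cofinality. A condition $p\in P$ has a
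countable domain $\dom(p)\subseteq\mu$ and nonempty sets
$p(\alpha,s)\subseteq\Gamma_s$, for $\alpha\in\dom(p)$ and $s\in2^{<\omega}$,
such that
\[
 \limsup_n\ \min_{|s|=n}\nor(p(\alpha,s))=\infty\quad\text{for each }\alpha\in\dom(p).
\]
Stronger conditions have larger domains and smaller sets. By the $\Delta$-system
lemma, $P$ is $\aleph_2$-cc.

The generic filter $G$ selects elements $\nu(\alpha,s)\in\Gamma_s$. By density,
$p\in G$ iff $\nu(\alpha,s)\in p(\alpha,s)$ for all $\alpha\in\dom(p)$ and all
$s$. Every finite modification of $\nu$ is again generic, since permuting
$\Gamma_s$ at one position $(\alpha,s)$ is an automorphism of $P$.

As in~\cite{FGKS}, call $p$ \emph{modest} if for each $n$ there is at most one
$\alpha$ such that some $p(\alpha,s)$ with $|s|=n$ is not a singleton. Modest
conditions are dense: reserve for the coordinates disjoint sets of levels on
which their norms are unbounded, and use singletons elsewhere. A modest $p$
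allows at most $b_s$ values for the restriction of $\nu$ to
$\dom(p)\times\{t:t\lhd s\}$.

\begin{Lem}\label{lem:product}
$P$ is proper and $\omega^\omega$-bounding. For each name $z$ for an element of
$\prod_s\Gamma_s$, there are densely many modest $q$ for which some sequence of
functions $(\Phi_t)_t\in V$ satisfies
\[
 q\Vdash z(t)=\Phi_t\bigl(\nu\rs(\dom(q)\times\{s:s\unlhd t\})\bigr)
 \quad\text{for all }t .
\]
\end{Lem}

\begin{proof}
Given names $\tau_k$ for elements of $V$, we build a decreasing sequence of
modest conditions $p_k$. At step $k$ take $\alpha\in\dom(p_k)$, by a bookkeeping
that returns to each coordinate infinitely often. Choose $n_k>n_{k-1}$ above a
level at which all norms at $\alpha$ are at least $k$. There are finitely many
ways to select an element from each $p_k(\beta,s)$ with $|s|<n_k$. Treat these
selections one after the other. Shrink the sets below $n_k$ to the selected
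singletons, strengthen to a modest condition that decides $\tau_k$ and has only
singletons below $n_k$, and then restore the sets $p_k(\beta,s)$ with $|s|<n_k$.
Call the result $p_{k+1}$.

The limit $p$ is a modest condition, under which each $\tau_k$ is determined by
finitely many levels of $\nu$ on $\dom(p)$. As in Corollary~\ref{cor:proper},
this gives properness and bounding.

Now let the $\tau_k$ list the $z(t)$. For a node $t^*$, consider the value of
each $z(t)$ as determined by a selection up to $t^*$, with a default value if it
is not yet determined. Go downward through the nodes $s\unlhd t^*$. At $s$ there
is at most one set $p(\alpha,s)$ that is not a singleton. Shrink it so that the
values for $t\lhd s$ no longer depend on the selection at $s$. This involves at
most $b_s^{b_s}\le c_s$ colors, so it costs at most $1$ in norm. As in
Corollary~\ref{cor:proper}, an accumulation point of these conditions, as $t^*$
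varies, is the required~$q$.
\end{proof}

The same proof applies to the product on any infinite cardinal $\lambda<\mu$.
Counting readings, we see that this subproduct adds at most $\lambda^+$ reals.

\subsection{Proof of Theorem~\ref{thm:perfect}}

In $L[G]$ we define $\rho_\lambda$ for infinite cardinals $\lambda\le\mu$, and
$y_\lambda\in2^\omega$ for $\lambda<\mu$, by recursion. Let $\rho_\lambda$ be the
restriction of $\nu$ to
\[
 \{(\alpha,s):\omega\le\alpha<\lambda,\ y_{|\alpha|}\text{ is defined, and }
 s\subset y_{|\alpha|}\}.
\]
Take the least $\lambda'\le\lambda$ such that $L[\rho_{\lambda'}]$ contains an
element of $2^\omega$ that has not been used yet. Let $y_\lambda$ be the first
such element in the canonical well-order of $L[\rho_{\lambda'}]$. If there is no
such $\lambda'$, leave $y_\lambda$ undefined.

Put $\rho=\rho_\mu$ and $W=L[\rho]$. As a ZFC model between $L$ and $L[G]$, this
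is a cardinal preserving generic extension of $L$. Since $y_\lambda$ depends
only on $\rho_\lambda$, induction on $\lambda$ shows:
\begin{equation}\label{eq:invariant}
 \text{Changing $\nu$ outside $\dom(\rho)$ does not change $\rho$.}
\end{equation}

\textbf{Reading the reals of $W$.} Let $z\in W\cap\prod_s\Gamma_s$, say the
$\xi$-th element of $L[\rho]$. Apply Lemma~\ref{lem:product} to the name ``the
$\xi$-th element of $L[\rho]$ if it lies in $\prod_s\Gamma_s$, and a fixed
default otherwise''. We get $q\in G$ and $(\Phi_t)_t$. Put $w=\dom(q)$.

Let $a\in L$ be any function with $a(\alpha,s)\in q(\alpha,s)$ for all
$\alpha\in w$ and all $s$. Let $\tilde\nu$ be the function on
$w\times2^{<\omega}$ that agrees with $\rho$ where $\rho$ is defined, and with
$a$ elsewhere. Then
\begin{equation}\label{eq:visible}
 z(t)=\Phi_t\bigl(\tilde\nu\rs(w\times\{s:s\unlhd t\})\bigr)\quad\text{for all }t.
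\end{equation}
Indeed, by modesty $\nu$ and $\tilde\nu$ differ at only finitely many places in
$w\times\{s:s\unlhd t\}$. Changing $\nu$ at these places gives a generic filter
that still contains $q$. By~\eqref{eq:invariant} it gives the same $\rho$, and
hence the same $z$.

As $\cf(\mu)>\omega$, it follows from~\eqref{eq:visible} that every real of $W$
lies in $L[\rho_\lambda]$ for some $\lambda<\mu$. This model is contained in the
extension by the subproduct on $\lambda$, so it has at most $\lambda^+$ reals.
There are $\mu>\lambda^+$ stages from $\lambda$ on, and each uses one of these
reals as long as any remain. So every $y\in2^\omega\cap W$ is $y_\lambda$ for
exactly one $\lambda$.

Fix $y=y_\lambda$ and put $J=[\lambda,\lambda^+)$. It remains to show that
$\vE_{f_y,g_y}=\cA_{f_y,g_y}=\lambda^+$ in $W$.

\textbf{The upper bound.} Let $z,q,w$ be as above. For $\alpha\in w\setminus J$,
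only finitely many $t\subset y$ have $(\alpha,t)\in\dom(\rho)$. Since $P$ is
$\omega^\omega$-bounding, there is $h:w\to\omega$ in $L$ such that all these $t$
have length at most $h(\alpha)$. The conditions that have singletons at all
$(\alpha,s)$ with $\alpha\in w$ and $|s|\le h(\alpha)$ are dense. So the
restriction of $\nu$ to these positions lies in $L$, and we may choose $a$ to
agree with it. Then for all $t\subset y$ we have
\[
 \tilde\nu(\alpha,t)=a(\alpha,t)\ \text{ if }\alpha\in w\setminus J,\qquad
 \tilde\nu(\alpha,t)=\rho(\alpha,t)\ \text{ if }\alpha\in w\cap J .
\]
Let $Z(t)$ be the set of values of $\Phi_t$ obtained by using these entries at
$t$, and any entries allowed by $q$ at the nodes $s\lhd t$. Then
$|Z(t)|\le b_t$, and $z(t)\in Z(t)$ by~\eqref{eq:visible}.

Enumerate $w$ in $L$. The sequence $(Z(t))_{t\subset y}$ is computed from $y$,
$\rho$ and two parameters in $L$. One is a real coding $q$, $a$ and $(\Phi_t)_t$
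relative to the enumeration. The other is the part of the enumeration that lies
in $J$. There are $\lambda^+$ such parameters. So $W$ contains a family of at
most $\lambda^+$ sequences $Z$, with $|Z(t)|\le b_t$, such that each $z\in W$ is
covered along $y$ by one of them.

As $b_t\le g_t$, the first components of the elements of $Z(t)$ form a slalom.
These slaloms witness $\cA\le\lambda^+$. As $b_tg_t<f_t$, we can choose for each
$Z$ a real that avoids all second components everywhere. These reals witness
$\vE\le\lambda^+$.

\textbf{The lower bound.} Both invariants are uncountable, so assume
$\lambda\ge\aleph_1$. Take $\lambda$ many reals $r\in\prod f_y$ and slaloms $Y$.
By the $\aleph_2$-cc there is $\alpha\in J$ such that all of them, and $y$, lie
in the extension by the coordinates other than $\alpha$. The coordinate $\alpha$
is generic over that extension.

A condition at $\alpha$ has a $1$-rich set at $y\rs n$ for infinitely many $n$.
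So by density, for each given $r$ and $Y$ there are infinitely many $n$ such that
$\nu(\alpha,y\rs n)=(x,S)$ satisfies $r(n)\in S$ and $x\notin Y(n)$. The sequence
$(\nu(\alpha,y\rs n))_n$ is part of $\rho$, so it belongs to $W$. Hence
$\vE>\lambda$ and $\cA>\lambda$ in $W$.\qed

\end{document}
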